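\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem*{assumptionN}{Assumption~N}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ta}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\,\mathrm{d}}
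\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$\L^p$-theory beyond the critical exponent]{On the $\L^p$-theory for
divergence form operators with complex coefficients at and beyond the critical
exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a complex elliptic coefficient function in dimension $d\ge3$ and let
$p_0$ be the upper end of its interval of $p$-ellipticity. The associated
semigroup, with Dirichlet, Neumann or mixed boundary conditions, is known to be
analytic on $\L^p$ for $2\le p<p_0d/(d-2)$. We prove that it is analytic at this
critical exponent and beyond, with a gain in $1/p$ that depends only on the
dimension, the ellipticity ratio and the Lipschitz constant of the Neumann
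boundary. For large $p_0$ we obtain Gaussian bounds. Nothing is assumed about the
Dirichlet boundary. Explicit examples show that no exponent larger than
$p_0d/(d-2)$ can be guaranteed in terms of $p_0$ alone, which settles a question
of Egert, and that the critical exponent can be lost on a domain with a single
non-Lipschitz boundary point. The proof rests on a rigidity property of solutions
for which equality holds in the $p$-ellipticity inequality.
\end{abstract}

\maketitle

\section{Introduction}

A divergence form operator $A=-\nabla\cdot\mu\nabla$ with real, bounded and
elliptic coefficients gives rise to a semigroup on every $\L^p$ space. For complex
coefficients and $d\ge3$ the situation is different. Solutions may be unbounded
\cite{MNP,Frehse}, and the semigroup may fail to exist on $\L^p$ for a finite $p$
\cite{Davies}. What is always true is that it exists if
$|1/p-1/2|<1/d+\eps_0$ for some $\eps_0>0$ depending on $\mu$, and $\eps_0$ can be
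arbitrarily small, see \cite{AusMem,HMM}.

More can be said by means of $p$-ellipticity. This algebraic condition goes back
to Cialdea and Maz'ya \cite{CM} and was introduced in its strict form by Carbonaro
and Dragi\v{c}evi\'c \cite{CD} and by Dindo\v{s} and Pipher \cite{DP}. It holds
for $p$ in an open interval $(p_0(\mu)',p_0(\mu))$. Ter Elst, Haller-Dintelmann,
Rehberg and Tolksdorf \cite[Thm.~3.1]{EHRT} proved, for mixed boundary conditions
and Lipschitz charts around the Neumann part, that $-A$ generates a bounded
analytic semigroup on $\L^p(\Omega)$ whenever
\begin{equation}\label{eq:old}
 \Big|\frac1p-\frac12\Big|<\frac12-\frac{d-2}{d\,p_0(\mu)} .
\end{equation}
For $p\ge2$ this means $p<p_0(\mu)d/(d-2)$. Egert \cite{Eg20} found the same range
independently, assuming only a Sobolev embedding for the form domain, and asked
whether it is optimal over the class of $p$-elliptic matrices. The case of a
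symmetric imaginary part is contained in \cite{ELSV}, and interior reverse H\"older
estimates in this range are due to \cite{DP}. To our knowledge \eqref{eq:old} has
remained the best range that is valid for all $\mu$ with a given value of
$p_0(\mu)$. B\"ohnlein and Egert \cite{BE} obtained explicit ranges of another
kind on $\R^d$ and on $\C^1$ domains. They are expressed through the distance of
$\mu$ from the multiples of the identity and are larger than \eqref{eq:old} for
some matrices, but not for all.

The purpose of this paper is to pass the endpoints of \eqref{eq:old} and to find
out how far one can go. In Theorem~\ref{thm:main} we show, under the hypotheses of
\cite[Thm.~3.1]{EHRT}, that \eqref{eq:old} can be replaced by
\[
 \Big|\frac1p-\frac12\Big|<\frac12-\frac{d-2}{d\,p_0(\mu)}+\eps ,
\]
where $\eps>0$ depends only on the dimension, the ellipticity ratio and the
Lipschitz constant of the charts. The number $\eps$ comes from a compactness
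argument and is not explicit. In Theorem~\ref{thm:sharp} we show that it cannot be
taken independent of the ellipticity ratio, whatever the finite value of
$p_0(\mu)$. So the exponents guaranteed by $p_0(\mu)$ alone form exactly the
\emph{closure} of the interval \eqref{eq:old}. The same theorem shows that the
endpoints can be lost in the generality of \cite{Eg20}.

Since $\eps$ does not depend on $p_0(\mu)$, all $p\in(1,\infty)$ are covered once
$p_0(\mu)$ is large. In this case, which is that of small complex perturbations of
real coefficients, Theorem~\ref{thm:gauss} gives Gaussian bounds. On $\R^d$ such
bounds are due to Auscher \cite{Aus}. For mixed boundary conditions they were
proved in \cite[Thm.~3.8, Cor.~3.9]{EHRT} under a measure density condition on
$\Omega^c$ and a condition on the interface, and by B\"ohnlein, Ciani and Egert
\cite{BCE} under a capacity density condition. We need no condition on the
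Dirichlet part. On the other hand, \cite{BCE} admits rougher Neumann boundaries and
also yields H\"older continuity of the kernel, which is not to be expected here.

The usual self-improvement arguments do not reach the endpoint, because for
$p=p_0(\mu)$ the test function $|u|^{p-2}u$ produces a quadratic form that is
nonnegative but not coercive. Our main observation concerns solutions on which this
form vanishes. Their phase solves a \emph{real} uniformly elliptic equation, and
its gradient controls that of $\log|u|$. On a ball the phase is single-valued, so
De Giorgi's theorem shows that such a solution is locally bounded. A singularity
of critical strength would produce an unbounded solution of this kind after a
blow-up, and is therefore impossible. In our counterexample at the endpoint the
domain is not simply connected near a boundary point and the phase winds.

Several tools are borrowed. The energy estimates for $p<p_0(\mu)$ follow
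\cite{CM,DP,EHRT}. To pass to the limit we use the div--curl lemma \cite{Murat}
with truncations in the spirit of \cite{BM}. The step from Morrey estimates to
integrability is Ledoux's truncation argument \cite{Ledoux}. For large $p_0(\mu)$
we use Maz'ya's method of weighted positivity, see \cite{LM}, and holomorphic
dependence on the coefficients, which was exploited in another way in \cite{BE}.
The examples are homogeneous, like those in \cite{MNP,Frehse}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:results} contains
the statements. The improved weak reverse H\"older estimate is proved in
Section~\ref{sec:RH}, and local boundedness for large $p_0(\mu)$ in
Section~\ref{sec:pert}. In Section~\ref{sec:global} both are converted into
semigroup bounds. The examples are given in Section~\ref{sec:sharp}.

\section{Notation and preliminary results}\label{sec:prelim}

We always have $d\ge3$ and $2^*=2d/(d-2)$. For $\xi,\zeta\in\IC^d$ we write
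$\xi\cdot\zeta=\sum_j\xi_j\zeta_j$ and
$\langle\xi,\zeta\rangle=\xi\cdot\overline\zeta$. Further $B_r=B(0,r)$,
$\Omega(x,r)=\Omega\cap B(x,r)$ and
$\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. We put $\sgn z=z/|z|$ for $z\neq0$ and
$\sgn0=0$. Integrals are taken with respect to Lebesgue measure, and elements of
$\W^{1,2}_0(O)$ are extended by zero.

\subsection{The geometric setup}

Let $\Omega\subset\R^d$ be bounded and open, let $D\subset\partial\Omega$ be closed
and put $N=\partial\Omega\setminus D$. The space $\W^{1,2}_D(\Omega)$ is the closure
in $\W^{1,2}(\Omega)$ of the restrictions of functions in
$\C_c^\infty(\R^d\setminus D)$. Our only geometric hypothesis is the one of
\cite[Thm.~3.1]{EHRT}. It is void if $D=\partial\Omega$.

\begin{assumptionN}
There is an $M\ge1$ with the following property. Each $y\in\overline N$ has an open
neighbourhood $U_y$ and a bi-Lipschitz map $\Phi_y$, defined on a neighbourhood of
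$\overline{U_y}$, such that $\Phi_y$ and $\Phi_y^{-1}$ have Lipschitz constants at
most $M$, $\Phi_y(y)=0$, and $\Phi_y$ maps $U_y$, $U_y\cap\Omega$ and
$U_y\cap\partial\Omega$ onto $(-1,1)^d$, $(-1,1)^{d-1}\times(0,1)$ and
$(-1,1)^{d-1}\times\{0\}$, respectively.
\end{assumptionN}

\subsection{The elliptic operator}

\begin{assu}\label{ass:ell}
The function $\mu\colon\Omega\to\IC^{d\times d}$ is measurable, and there are
$c_\bullet,c^\bullet>0$ such that $|\mu(x)\xi|\le c^\bullet|\xi|$ and
$\Re\langle\mu(x)\xi,\xi\rangle\ge c_\bullet|\xi|^2$ for almost all $x$ and all
$\xi\in\IC^d$.
\end{assu}

Let $A_2$ be the operator in $\L^2(\Omega)$ associated with the form
$\ta[u,v]=\int_\Omega\langle\mu\nabla u,\nabla v\rangle$ on $\W^{1,2}_D(\Omega)$, and
put $\omega=\sup_u|\arg\ta[u,u]|<\pi/2$. By $A_p$ we mean the part of $A_2$ in
$\L^p(\Omega)$ if $p>2$, and its closure in $\L^p(\Omega)$ if $p<2$. For
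$0<\theta<\pi/2-\omega$ and $k\in\IN_0$ there are $b,C>0$ such that
\begin{equation}\label{eq:gaffney}
 \|\chi_F\,(zA_2)^k\e^{-zA_2}\chi_E\|_{\L^2\to\L^2}\le C\e^{-b\dist(E,F)^2/|z|}
 \qquad(z\in\Sigma_\theta)
\end{equation}
for all measurable $E,F\subset\Omega$. For $k=0$ this is \cite[Prop.~7]{Eg20}, and
the other cases follow from Cauchy's formula.

For $t>1$ and $\xi=\alpha+\ii\beta$ with $\alpha,\beta\in\R^d$ define
\begin{equation}\label{eq:et}
 \fe_t(\xi)=\Re\langle\mu\xi,(t-1)\alpha+\ii\beta\rangle
 =\frac t2\Re\langle\mu\xi,\xi\rangle+\frac{t-2}2\Re(\mu\xi\cdot\xi).
\end{equation}
One calls $\mu$ \emph{$t$-elliptic} if $\fe_t(\xi)\ge c|\xi|^2$ for some $c>0$,
almost all $x$ and all $\xi$. The number $p_0(\mu)\in(2,\infty]$ is the supremum of
these $t$. By \cite[Cor.~5.17]{CD} one has $p_0(\mu^*)=p_0(\mu)$. As $\fe_t$ is
affine in $t$, a number $p\in[2,\infty)$ satisfies $p\le p_0(\mu)$ if and only if
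$\fe_p\ge0$. From \eqref{eq:et} and the splitting $\mu=\Re\mu+\ii\Im\mu$ one reads
off that
\begin{equation}\label{eq:p0lower}
 p_0(\mu)\ge\frac{2\Lambda}{\Lambda-1}\ \text{ if }\Lambda>\frac{c^\bullet}{c_\bullet},
 \qquad\text{and}\qquad
 p_0(\mu)\ge p\ \text{ if }\|\Im\mu\|_\infty\le\frac{c_\bullet}{\sqrt p} .
\end{equation}

We denote by $\cE(\Lambda)$ the class of coefficient functions, on whatever domain,
that satisfy Assumption~\ref{ass:ell} with $c_\bullet=1$ and $c^\bullet=\Lambda$.
For $p\in(2,\infty)$ the subclass on which $\fe_p\ge0$ is denoted by
$\cE(\Lambda,p)$. The case $p=p_0(\mu)$ is allowed.

\begin{lemma}\label{lem:alg}
Let $\mu\in\cE(\Lambda,p)$. Then almost everywhere and for all $\xi\in\IC^d$
\begin{enumerate}
\item[\rm(a)] $\fe_t(\xi)\ge\frac{p-t}{p-2}|\xi|^2$ for all $t\in[2,p]$,
\item[\rm(b)] $|(p-2)\,\mu\xi\cdot\xi+p\,\fe_2(\xi)|^2\le4p\,\fe_2(\xi)\,\fe_p(\xi)$,
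\item[\rm(c)] $|\Im\mu|\le3\Lambda(p-1)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\fe_t$ is affine in $t$. For (b) put
$z=(p-2)\mu\xi\cdot\xi$. Since
$0\le2\fe_p(\e^{\ii\theta}\xi)=p\fe_2(\xi)+\Re(\e^{2\ii\theta}z)$ for all real
$\theta$, we have $|z|\le p\fe_2$. Hence
$|z+p\fe_2|^2\le2p\fe_2(p\fe_2+\Re z)=4p\fe_2\fe_p$. Finally, $\fe_p\ge0$ implies
\[
 (p-1)(\Im\mu)\beta\cdot\alpha\le\Lambda\big((p-1)|\alpha|^2+|\beta|^2+|\alpha||\beta|\big).
\]
The supremum over $|\alpha|=1$ and $|\beta|=\sqrt{p-1}$ gives (c).
\end{proof}

\subsection{Local solutions}

Interior and boundary estimates will be treated together by means of the following
notion.

\begin{definition}\label{def:sol}
Let $B$ be a ball, $\mu\in\cE(\Lambda)$ on $B$ and $f\in\L^2(B)$. A function
$u\in\W^{1,2}(B)$ is a \emph{local solution in $B$ with right-hand side $f$} if
there is an open set $O\subset B$ such that $\eta u\in\W^{1,2}_0(O)$ for all
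$\eta\in\C_c^\infty(B)$ and
\begin{equation}\label{eq:weak}
 \int\mu\nabla u\cdot\nabla v=\int fv\qquad(v\in\W^{1,2}_0(O)).
\end{equation}
\end{definition}

The set $O$ is arbitrary and no constant will depend on it. The notion is preserved
by restriction to smaller balls. It is also preserved by the substitution
$u\mapsto u(x_0+r\,\cdot)$, which replaces $f$ by $r^2f(x_0+r\,\cdot)$.

\begin{lemma}\label{lem:ideal}
Let $u$ be a local solution in $B$. Then \eqref{eq:weak} holds for every
$v\in\W^{1,2}(B)$ with compact support in $B$ for which $|v|\le C|u|$ for some $C$.
\end{lemma}

\begin{proof}
We may assume that $v\ge0$. Choose $0\le\eta\in\C_c^\infty(B)$ with $\eta=1$ on
$\supp v$, and real $w_k\in\C_c^\infty(O)$ that converge to $C\eta|u|$ in $\W^{1,2}$.
The functions $\min(v,w_k^+)$ have compact support in $O$ and converge to $v$ in
$\W^{1,2}$. So $v\in\W^{1,2}_0(O)$.
\end{proof}

Given a local solution $u$, we introduce real vector fields $\alpha,\beta,X,Y$ by
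\[
 \xi=\overline{\sgn u}\,\nabla u=\alpha+\ii\beta,\qquad\mu\xi=X+\ii Y ,
\]
and we write $\fe_t(u)$ for the function $x\mapsto\fe_t(\xi(x))$. Then
$\alpha=\nabla|u|$, $|\xi|=|\nabla u|$ and $\fe_t(u)=(t-1)X\cdot\alpha+Y\cdot\beta$
almost everywhere. Let $g\colon[0,\infty)\to\R$ be Lipschitz and piecewise $\C^1$
with $g(0)=0$, and let $\eta\in\C_c^\infty(B)$ be real. We test with
$\eta^2g(|u|)\overline{\sgn u}$ and take real parts. This gives
\begin{equation}\label{eq:basic}
 \int\eta^2\Big(g'(|u|)X\cdot\alpha+\frac{g(|u|)}{|u|}Y\cdot\beta\Big)
 =-2\int\eta\,g(|u|)X\cdot\nabla\eta+\Re\int\eta^2g(|u|)f\,\overline{\sgn u},
\end{equation}
where the integrand on the left is zero on $\{u=0\}$.

\section{Formulation of the main results}\label{sec:results}

We begin with the extension of the range \eqref{eq:old}. Here $1/\infty=0$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be bounded and open with $d\ge3$, and let
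$D\subset\partial\Omega$ be closed. Suppose that Assumptions~N and~\ref{ass:ell}
hold. There exists an $\eps>0$, depending only on $d$, $M$ and
$c^\bullet/c_\bullet$, such that for every $p\in(1,\infty)$ with
\begin{equation}\label{eq:new}
 \Big|\frac1p-\frac12\Big|<\frac12-\frac{d-2}{d\,p_0(\mu)}+\eps
\end{equation}
the operator $-A_p$ generates a bounded analytic $C_0$-semigroup of angle
$\pi/2-\omega$ on $\L^p(\Omega)$. In particular, if $p_0(\mu)<\infty$, this is true
for $p=p_0(\mu)d/(d-2)$ and for its conjugate exponent.
\end{theorem}

Under Assumption~N, boundedness of the semigroup on $\L^{p_1}(\Omega)$ implies a
bounded $\mathrm H^\infty$-calculus of any angle larger than $\omega$ on
$\L^p(\Omega)$, for all $p$ strictly between $2$ and $p_1$. See
\cite[Thm.~1.3]{Eg18}, in the form stated in \cite[Thm.~7.2]{EHRT}. As
\eqref{eq:new} is an open condition, the argument for \cite[Cor.~3.3]{EHRT} yields
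the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the operator $A_p$ has a bounded
$\mathrm H^\infty$-calculus and maximal regularity for every $p\in(1,\infty)$ that
satisfies \eqref{eq:new}.
\end{corollary}

The second result deals with large values of $p_0(\mu)$.

\begin{theorem}\label{thm:gauss}
Adopt the hypotheses of Theorem~\ref{thm:main}. There exists a $p_c<\infty$,
depending only on $d$, $M$ and $c^\bullet/c_\bullet$, such that the following holds
if $p_0(\mu)\ge p_c$, and in particular if $\|\Im\mu\|_\infty\le c_\bullet/\sqrt{p_c}$.
For each $\theta\in(0,\pi/2-\omega)$ there are $b,C>0$ such that $\e^{-zA_2}$ has a
kernel with
\[
 |K_z(x,y)|\le C\min(|z|,1)^{-d/2}\,\e^{-b|x-y|^2/|z|}
\]
for all $z\in\Sigma_\theta$ and almost all $x,y\in\Omega$. The semigroup is bounded
analytic and strongly continuous on $\L^p(\Omega)$ for all $p\in[1,\infty)$.
\end{theorem}

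Both theorems are proved in Section~\ref{sec:global}. The last result, proved in
Section~\ref{sec:sharp}, shows that neither the dependence on $c^\bullet/c_\bullet$
nor Assumption~N can be dropped.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and $s\in(2,\infty)$. In each of the following two situations there is a
$\mu$ that satisfies Assumption~\ref{ass:ell} and $p_0(\mu)=s$, and for which
$(\lambda+A_2)^{-1}$ does not map $\L^\infty(\Omega)$ into $\L^q(\Omega)$ for any
$\lambda>0$. In particular, the semigroup does not extrapolate to a $C_0$-semigroup
on $\L^q(\Omega)$.
\begin{enumerate}
\item[\rm(a)] The exponent $q\in(sd/(d-2),\infty)$ is arbitrary, $\Omega=B_1$, and
$D\subset\partial\Omega$ is any closed set.
\item[\rm(b)] The exponent is $q=sd/(d-2)$, $D=\emptyset$ and
$\Omega=\{x\in B_1:x_3^2+\dots+x_d^2<x_1^2+x_2^2\}$. Here $\Omega$ is Lipschitz away
from the origin and $\W^{1,2}_D(\Omega)=\W^{1,2}(\Omega)\subset\L^{2^*}(\Omega)$.
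\end{enumerate}
\end{theorem}

\section{Weak reverse H\"older estimates beyond the critical exponent}\label{sec:RH}

In this section we fix $\Lambda\ge1$ and a compact interval $I\subset(2,\infty)$.
Unless stated otherwise, constants depend only on $d$, $\Lambda$ and $I$. Our aim is
the following estimate.

\begin{theorem}\label{thm:RH}
There is an $\eps>0$, depending only on $d$, $\Lambda$ and $I$, with the following
property. Let $p\in I$ and $\mu\in\cE(\Lambda,p)$, and let $q\in[2,\infty)$ satisfy
$\frac1q>\frac{d-2}{dp}-\eps$. Then every local solution $u$ in $B_1$ with
right-hand side $f\in\L^p(B_1)$ satisfies
\[
 \|u\|_{\L^q(B_{1/2})}\le C\big(\|u\|_{\L^2(B_1)}+\|f\|_{\L^p(B_1)}\big),
\]
where $C$ depends only on $d$, $\Lambda$, $I$, $p$ and $q$.
\end{theorem}

We start with the subcritical estimate. For $f=0$ it is essentially contained in
\cite{DP} and \cite[Thm.~4.2]{EHRT}. The case $t=2$ is Caccioppoli's inequality.

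\begin{lemma}\label{lem:moser}
Let $\mu\in\cE(\Lambda,p)$, $2\le t<p$ and $0<\rho<1$. If $u$ is a local solution in
$B_1$ with right-hand side $f\in\L^t(B_1)$, then
\[
 \|u\|_{\L^{td/(d-2)}(B_\rho)}^t+\int_{B_\rho}|u|^{t-2}|\nabla u|^2
 \le C\big(\|u\|_{\L^2(B_1)}+\|f\|_{\L^t(B_1)}\big)^t .
\]
The constant depends only on $d$, $\Lambda$, $\rho$, an upper bound for $t$ and a
lower bound for $\frac{p-t}{p-2}$.
\end{lemma}

\begin{proof}
Let $L>0$ and $T=\min(|u|,L)$. Take $g(s)=s\min(s,L)^{t-2}$ in \eqref{eq:basic}.
For all $t\in[2,p]$ we obtain
\begin{equation}\label{eq:trunc}
 \int_{\{|u|<L\}}\eta^2|u|^{t-2}\fe_t(u)+L^{t-2}\int_{\{|u|\ge L\}}\eta^2\fe_2(u)
 \le\int T^{t-2}|u|\big(2\Lambda|\eta||\nabla\eta||\nabla u|+\eta^2|f|\big).
\end{equation}
If $t<p$, then Lemma~\ref{lem:alg}(a) and Young's inequality give
\[
 \int\eta^2T^{t-2}|\nabla u|^2\le C\int_{\supp\eta}\big(|u|^t+|f|^t\big).
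\]
Apply Sobolev's inequality to $\eta T^{t/2-1}|u|$ and let $L\to\infty$. This proves
the claim with $\|u\|_{\L^t(B_{\rho'})}$ in place of $\|u\|_{\L^2(B_1)}$, for any
$\rho'\in(\rho,1)$. Now iterate along the finitely many exponents
$\max\big(2,t(\frac{d-2}d)^j\big)$.
\end{proof}

At $t=p$ a weak type estimate survives. We put
\[
 \gamma_p=\frac{d-2}p\qquad\text{and}\qquad
 \cN_p(u,r)=r^{\gamma_p-d/2}\|u\|_{\L^2(B_r)} .
\]

\begin{lemma}\label{lem:endpoint}
Let $p\in I$ and $\mu\in\cE(\Lambda,p)$. Let $u$ be a local solution in $B_1$ with
right-hand side $f$, and suppose that $\|u\|_{\L^2(B_1)}+\|f\|_{\L^p(B_1)}\le1$. Then
\begin{equation}\label{eq:endpoint}
 \int_{B_{3/4}}\big(|u|^p+|u|^{p-2}\fe_p(u)\big)
 +\sup_{L>0}L^{p-2}\int_{B_{3/4}\cap\{|u|>L\}}|\nabla u|^2\le C .
\end{equation}
Moreover, there is a $C_0\ge1$ such that every local solution in $B_\rho$ with
right-hand side zero satisfies
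\begin{equation}\label{eq:mono}
 \cN_p(u,r)\le C_0\,\cN_p(u,\rho)\qquad(0<r\le\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\max\big(2,p\frac{d-2}{d-1}\big)$. Then $\frac{p-t}{p-2}\ge\frac1{d-1}$ and
$p\le2p-t\le\frac{td}{d-2}$. By Lemma~\ref{lem:moser} the norm
$\|u\|_{\L^p(B_{7/8})}$ is bounded, and so is
\[
 \int_{B_{7/8}}|u|^{p-1}|\nabla u|
 \le\Big(\int_{B_{7/8}}|u|^{t-2}|\nabla u|^2\Big)^{1/2}
    \Big(\int_{B_{7/8}}|u|^{2p-t}\Big)^{1/2}.
\]
Use \eqref{eq:trunc} with the exponent $p$ and a cut-off between $B_{3/4}$ and
$B_{7/8}$. The right-hand side is bounded independently of $L$ and both terms on the
left are nonnegative. This gives \eqref{eq:endpoint}.

For \eqref{eq:mono} we may assume that $\rho=1$, $\|u\|_{\L^2(B_1)}=1$ and $r\le3/4$.
By \eqref{eq:endpoint} and Sobolev's inequality,
$\|(|u|-L)^+\|_{\L^{2^*}(B_{3/4})}^2\le CL^{2-p}$. Hence
$r^{-d}\int_{B_r}|u|^2\le CL^2+Cr^{2-d}L^{2-p}$. Choose $L=r^{-\gamma_p}$.
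\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:rigid}
Let $p_n\to p$ in $I$ and $\mu_n\in\cE(\Lambda,p_n)$. Let $u_n$ be local solutions in
a ball $B$ with coefficients $\mu_n$ and right-hand side zero. Suppose that
$u_n\to u$ weakly in $\W^{1,2}(B)$ and that
\begin{equation}\label{eq:defect}
 \lim_{n\to\infty}\int_{B\cap\{|u_n|>\tau\}}\fe_{p_n}(u_n)=0\qquad\text{for all }\tau>0,
\end{equation}
where $\fe_{p_n}(u_n)$ is formed with $\mu_n$. Then $u\in\L^\infty_\loc(B)$.
\end{proposition}

\begin{proof}
We have $u_n\to u$ in $\L^2(B)$. After passing to a subsequence,
$F_n=\mu_n\nabla u_n$ converges weakly in $\L^2$ to some $F$. Put
$E=\Re(F\cdot\nabla\overline u)$.

\smallskip
\emph{Step 1. We show that $\dive F=0$ in $B$.}
Let $\tau>0$ and apply \eqref{eq:basic} to $u_n$ with $g(s)=\min(s,(2\tau-s)^+)$. We
drop the index $n$ for a moment. On $\{|u|\le\tau\}$ the bracket on the left equals
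$\fe_2$. Since $-X\cdot\alpha=(\fe_2-\fe_p)/(p-2)$ and
$Y\cdot\beta=\fe_2-X\cdot\alpha$, on $\{\tau<|u|<2\tau\}$ it equals
\[
 \frac{g}{|u|}\fe_2+\Big(1+\frac g{|u|}\Big)\frac{\fe_2-\fe_p}{p-2}
 \ge\frac{\fe_2-2\fe_p}{p-2}.
\]
As $0\le g\le\tau$ and $g=0$ on $[2\tau,\infty)$, Young's inequality gives
\[
 \int_{\{|u_n|<2\tau\}}\eta^2|\nabla u_n|^2
 \le C\int_{\{|u_n|>\tau\}}\eta^2\fe_{p_n}(u_n)+C\tau^2\int|\nabla\eta|^2 .
\]
By \eqref{eq:defect}, for each compact $K\subset B$ there is a $C_K$ with
\begin{equation}\label{eq:low}
 \limsup_{n\to\infty}\int_{K\cap\{|u_n|<\tau\}}|\nabla u_n|^2\le C_K\tau^2\qquad(\tau>0).
\end{equation}
Let $\phi\in\C_c^\infty(B)$. By Lemma~\ref{lem:ideal} we may test with
$\phi\min(1,|u_n|/\tau)$. Therefore
\[
 \Big|\int F_n\cdot\nabla\phi\Big|
 =\Big|\int F_n\cdot\nabla\big(\phi\,(1-|u_n|/\tau)^+\big)\Big|
 \le\Lambda\int_{\{|u_n|<\tau\}}\Big(|\nabla u_n||\nabla\phi|+\frac{|\phi|}\tau|\nabla u_n|^2\Big).
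\]
By \eqref{eq:low} the upper limit of the right-hand side is $O(\tau)$. So
$\int F\cdot\nabla\phi=0$.

\smallskip
\emph{Step 2. A div--curl argument on $\{u\ne0\}$.}
Put $w_n=u_n-u$. Choose $\delta_n\in(0,1)$ with $\delta_n\to0$ and
$|\{|w_n|>\delta_n^2\}|\to0$. Define $\kappa_n=k_n(|w_n|)$, where $k_n=1$ on
$[0,\delta_n^2]$, $k_n=0$ on $[\delta_n,\infty)$ and
$k_n(s)=\log(\delta_n/s)/\log(1/\delta_n)$ in between. Then $0\le\kappa_n\le1$,
$\kappa_n\to1$ in measure, and
\[
 |\kappa_nw_n|\le\delta_n,\qquad
 |\nabla(\kappa_nw_n)-\kappa_n\nabla w_n|\le\frac{|\nabla w_n|}{\log(1/\delta_n)} .
\]
Let $\mathcal T$ be the set of all bounded $\phi\in\W^{1,2}(B)$ that have compact
support and vanish on $\{|u|\le\tau\}$ for some $\tau>0$. For such $\phi$ and
$\delta_n<\tau/2$ we have
\begin{equation}\label{eq:supp}
 |u_n|>\tau/2\quad\text{and}\quad|\sgn u_n-\sgn u|\le2\delta_n/\tau
 \qquad\text{on }\{\phi\kappa_n\ne0\}.
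\end{equation}
Hence $\phi\kappa_nw_n$ and $\phi\kappa_n\overline{w_n}$ are test functions for $u_n$
by Lemma~\ref{lem:ideal}. It follows that $\int\phi\kappa_nF_n\cdot\nabla w_n\to0$,
and likewise with $\overline{w_n}$. Moreover,
$\phi\kappa_n\nabla u\to\phi\nabla u$ strongly in $\L^2$. Consequently, for all
$\phi\in\mathcal T$,
\begin{equation}\label{eq:divcurl}
 \int\phi\kappa_nF_n\cdot\nabla u_n\to\int\phi F\cdot\nabla u,\qquad
 \int\phi\kappa_nF_n\cdot\nabla\overline{u_n}\to\int\phi F\cdot\nabla\overline u .
\end{equation}

\smallskip
\emph{Step 3. We show that almost everywhere on $\{u\neq0\}$}
\begin{equation}\label{eq:limit}
 |\nabla u|^2\le E,\qquad|F|^2\le\Lambda^2E,\qquad
 \frac{F\cdot\nabla u}{u^2}=-\frac p{p-2}\,\frac E{|u|^2}.
\end{equation}
Let $\phi=\eta\min(1,(|u|-\tau)^+)$ with $0\le\eta\in\C_c^\infty(B)$ and $\tau>0$.
Both $|\nabla u_n|^2$ and $\Lambda^{-2}|F_n|^2$ are bounded by
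$\Re(F_n\cdot\nabla\overline{u_n})$. Furthermore $\sqrt{\kappa_n}\nabla u_n\to\nabla u$
and $\sqrt{\kappa_n}F_n\to F$ weakly in $\L^2$. By \eqref{eq:divcurl} and weak lower
semicontinuity, $\int\phi|\nabla u|^2$ and $\Lambda^{-2}\int\phi|F|^2$ are at most
$\int\phi E$. This proves the two inequalities.

Next, Lemma~\ref{lem:alg}(b), \eqref{eq:defect} and \eqref{eq:supp} imply that
\[
 \int\phi\kappa_n\Big|(p_n-2)\,(\overline{\sgn u_n})^2F_n\cdot\nabla u_n
 +p_n\Re(F_n\cdot\nabla\overline{u_n})\Big|\to0 .
\]
By \eqref{eq:supp} we may replace $\sgn u_n$ by $\sgn u$, and we may replace $p_n$ by
$p$. Since $\phi\,(\overline{\sgn u})^2\in\mathcal T$, we conclude from
\eqref{eq:divcurl} that
\[
 \int\phi\big((p-2)(\overline{\sgn u})^2F\cdot\nabla u+pE\big)=0 .
\]
As $\eta$ and $\tau$ are arbitrary, the identity in \eqref{eq:limit} follows.

\smallskip
\emph{Step 4. The logarithm of $u$.}
Let $m_\tau=\max(|u|,\tau)$ and $v_\tau=\overline u/m_\tau^2$. Recall that
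$\nabla u=0$, and hence $E=0$, almost everywhere on $\{u=0\}$. By \eqref{eq:limit},
\begin{equation}\label{eq:vtau}
 F\cdot\nabla v_\tau=\frac p{p-2}\frac E{|u|^2}\ \text{ on }\{|u|>\tau\},\qquad
 F\cdot\nabla v_\tau=\frac{F\cdot\nabla\overline u}{\tau^2}\ \text{ on }\{|u|\le\tau\}.
\end{equation}
Test $\dive F=0$ with $\eta^2v_\tau$ and take real parts. Since
$|F||v_\tau|\le\Lambda\sqrt E/m_\tau$, we get
\[
 \int\eta^2\frac E{m_\tau^2}\le4\Lambda^2\int|\nabla\eta|^2\qquad(\tau>0).
\]
Let $B'$ be a ball with closure in $B$ on which $u$ does not vanish identically.
Then $\nabla\log m_\tau$ is bounded in $\L^2(B')$ as $\tau\to0$, and $\log m_\tau$
stays bounded on a fixed subset of positive measure. By Poincar\'e's inequality,
$u\ne0$ almost everywhere in $B'$ and $\log|u|\in\W^{1,2}(B')$. Also
$E/|u|^2\in\L^1(B')$, so $\nabla u/u$ and $F/u$ belong to $\L^2(B')$.

Letting $\tau\to0$ in $u/m_\tau$ we find that $w=\sgn u\in\W^{1,2}(B')$ and
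$\nabla w=\ii w\zeta$, where $\zeta=\Im(\nabla u/u)=\Im(\overline w\nabla w)$. In the
sense of distributions,
\[
 \partial_j\zeta_k-\partial_k\zeta_j=2\Im(\partial_j\overline w\,\partial_kw)=0 .
\]
\emph{Because $B'$ is a ball}, there is a real $\psi\in\W^{1,2}(B')$ with
$\nabla\psi=\zeta$. (This is the usual lifting of circle-valued Sobolev maps, cf.\
\cite{BZ}.)

\smallskip
\emph{Step 5. The phase solves a real equation.}
Put $y=\Im(F/u)$. Test $\dive F=0$ with $\phi v_\tau$, where
$\phi\in\C_c^\infty(B')$ is real, and take imaginary parts. By \eqref{eq:vtau},
\[
 \Big|\int\Im(v_\tau F)\cdot\nabla\phi\Big|
 \le\Lambda\int_{\{|u|\le\tau\}}|\phi|\frac E{|u|^2}.
\]
Letting $\tau\to0$ gives $\dive y=0$ in $B'$. For complex vectors $a,c$ one has
$2\Im a\cdot\Im c=\Re(a\cdot\overline c)-\Re(a\cdot c)$. So \eqref{eq:limit} yields
\[
 y\cdot\zeta=\frac{p-1}{p-2}\,\frac E{|u|^2}
 \ge\max\Big(\Big|\frac{\nabla u}u\Big|^2,\frac{|y|^2}{\Lambda^2}\Big).
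\]
It follows that $y\cdot\zeta\ge|\zeta|^2$, $|y|\le\Lambda^2|\zeta|$ and
$|\nabla u/u|\le\Lambda|\zeta|$. Define
\[
 \nu=|\zeta|^{-2}\big((y\cdot\zeta)\,\mathrm{Id}+y\zeta^T-\zeta y^T\big)
\]
where $\zeta\neq0$, and $\nu=\mathrm{Id}$ elsewhere. Then $\nu$ is real,
$\nu\in\cE(3\Lambda^2)$ and $\nu\zeta=y$. Thus $\dive(\nu\nabla\psi)=0$ in $B'$. By De
Giorgi's theorem and Caccioppoli's inequality there is a $\kappa>0$ such that
$\int_{B(x,r)}|\nabla\psi|^2\le Cr^{d-2+2\kappa}$ for small $r$, locally uniformly in
$x\in B'$. The same bound holds for $\nabla\log|u|$, since
$|\nabla\log|u||\le\Lambda|\nabla\psi|$. By Morrey's lemma $\log|u|$ is locally
H\"older continuous in $B'$. Hence $u$ is locally bounded.
\end{proof}

We can now turn \eqref{eq:mono} into decay.

\begin{lemma}\label{lem:decay}
There is a $\theta\in(0,1/4]$ such that $\cN_p(u,\theta)\le\frac12\cN_p(u,1)$ for all
$p\in I$, all $\mu\in\cE(\Lambda,p)$ and all local solutions $u$ in $B_1$ with
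right-hand side zero.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta_n=2^{-1-n^2}$. Then there are $p_n\in I$,
$\mu_n\in\cE(\Lambda,p_n)$ and local solutions $u_n$ with $\cN_{p_n}(u_n,1)=1$ and
$\cN_{p_n}(u_n,\theta_n)>1/2$. By \eqref{eq:mono},
\[
 (2C_0)^{-1}\le\cN_{p_n}(u_n,r)\le C_0\qquad(\theta_n\le r\le1).
\]
Let $r_j=2^{-1-jn}$. By \eqref{eq:endpoint} there is a $j\in\{0,\dots,n-1\}$ such that
the integral of $|u_n|^{p_n-2}\fe_{p_n}(u_n)$ over $B_{r_j}\setminus B_{r_{j+1}}$ is
at most $C/n$. Put $v_n(x)=r_j^{\gamma_{p_n}}u_n(r_jx)$. This is a local solution in
$B_2$ for coefficients in $\cE(\Lambda,p_n)$. Because $p_n\gamma_{p_n}=d-2$, the
integral just considered is invariant under this scaling. Therefore
\begin{equation}\label{eq:blow}
 (2C_0)^{-1}\le\cN_{p_n}(v_n,r)\le C_0\quad(2^{-n}\le r\le2),\qquad
 \int_{B_1\setminus B_{2^{-n}}}|v_n|^{p_n-2}\fe_{p_n}(v_n)\le\frac Cn .
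\end{equation}
By Caccioppoli's inequality $(v_n)$ is bounded in $\W^{1,2}(B_1)$, and
\[
 \int_{B_{2^{-n}}}\fe_{p_n}(v_n)\le C\int_{B_{2^{-n}}}|\nabla v_n|^2
 \le C\,2^{-n(d-2)(1-2/p_n)}\to0 .
\]
So the $v_n$ satisfy \eqref{eq:defect} on $B_1$. Along a subsequence $p_n\to p$ and
$v_n\to v$ weakly in $\W^{1,2}(B_1)$. By Proposition~\ref{prop:rigid} the function $v$
is bounded near the origin, so $\cN_p(v,r)\to0$ as $r\to0$. But \eqref{eq:blow} gives
$\cN_p(v,r)\ge(2C_0)^{-1}$ for all $r\in(0,1]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
We may assume that $\|u\|_{\L^2(B_1)}+\|f\|_{\L^p(B_1)}\le1$. Fix $x\in B_{1/2}$. In
the first part of the proof $\cN_p$ refers to balls centred at $x$. For $r\le1/2$ let
$w\in\W^{1,2}_0(O\cap B(x,r))$ be the Lax--Milgram solution with right-hand side $f$.
Then $\|w\|_{\L^2}\le Cr^2\|f\|_{\L^2(B(x,r))}$, and hence
$\cN_p(w,r)\le Cr^{2-2/p}\le Cr$. The function $u-w$ is a local solution in $B(x,r)$
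with right-hand side zero. So Lemma~\ref{lem:decay} gives
\[
 \cN_p(u,\theta r)\le\tfrac12\cN_p(u,r)+Cr\qquad(0<r\le1/2).
\]
Since $\theta\le1/4$, iteration yields $\cN_p(u,\theta^k/2)\le C2^{-k}$. Choose
$\sigma>0$ with $\theta^\sigma\ge1/2$ and $\sigma<(d-2)/\max I$, and put
$\gamma=\gamma_p-\sigma>0$. We have shown that
\begin{equation}\label{eq:morrey}
 \frac1{|B_r|}\int_{B(x,r)}|u|\le C_1r^{-\gamma}\qquad(x\in B_{1/2},\ 0<r\le1/2).
\end{equation}

Let $L$ be so large that $r=(2C_1/L)^{1/\gamma}\le1/4$. Put $\phi=(|u|-L)^+$ and let
$\phi_r(x)$ be the mean value of $\phi$ over $B(x,r)$. By \eqref{eq:morrey} we have
$\phi_r\le L/2$ on $B_{1/2}$. Hence $\phi-\phi_r>L/2$ on $B_{1/2}\cap\{|u|>2L\}$.
Together with \eqref{eq:endpoint} this gives
\[
 \frac{L^2}4\,\big|B_{1/2}\cap\{|u|>2L\}\big|
 \le\int_{B_{1/2}}|\phi-\phi_r|^2\le r^2\int_{B_{3/4}}|\nabla\phi|^2\le Cr^2L^{2-p}.
\]
Thus $|B_{1/2}\cap\{|u|>2L\}|\le CL^{-p-2/\gamma}$, with $C$ depending also on
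$\gamma$. So $u$ is bounded in $\L^q(B_{1/2})$ for every $q<p+2/\gamma$. Finally,
\[
 \frac{d-2}{dp}-\frac1{p+2/\gamma}
 =\frac{\gamma_p}{p\gamma_p+2}-\frac\gamma{p\gamma+2}
 =\frac{2\sigma}{(p\gamma_p+2)(p\gamma+2)}\ge\frac{2\sigma}{d^2}.
\]
The theorem follows with $\eps=2\sigma/d^2$.
\end{proof}

\section{Perturbation of real-valued matrices}\label{sec:pert}

Theorem~\ref{thm:RH} is uniform only on compact intervals of exponents. The remaining
range is covered by the next result. In this section constants depend only on $d$ and
$\Lambda$.

\begin{theorem}\label{thm:bdd}
There is a $p_c\ge2d$, depending only on $d$ and $\Lambda$, such that for all
$\mu\in\cE(\Lambda,p_c)$ every local solution $u$ in $B_1$ with right-hand side
$f\in\L^{p_c}(B_1)$ satisfies
\[
 \|u\|_{\L^\infty(B_{1/2})}\le C\big(\|u\|_{\L^2(B_1)}+\|f\|_{\L^{p_c}(B_1)}\big).
\]
\end{theorem}

The usual perturbation argument needs energy decay for the real operator, which is
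not available near a general Dirichlet boundary. We use it only for equations without
boundary, in the following well-known form, see \cite{Aus}.

\begin{lemma}\label{lem:DG}
There are $\eps_0\in(0,1/2]$, $\kappa\in(0,1)$ and $C>0$ with the following property.
Let $R\in\cE(\Lambda)$ be real and $\|\nu-R\|_\infty\le\eps_0$. If
$h\in\W^{1,2}(B(x,\rho))$ satisfies $-\dive(\nu\nabla h)=g$ with $g$ bounded, then
\[
 \int_{B(x,r)}|\nabla h|^2\le C\Big(\frac r\rho\Big)^{d-2+2\kappa}
 \Big(\int_{B(x,\rho)}|\nabla h|^2+\rho^{d+2}\|g\|_\infty^2\Big)\qquad(0<r\le\rho).
\]
If $g=0$, then also
$\|h\|_{\L^\infty(B(x,\rho/2))}\le C\rho^{-d/2}\|h\|_{\L^2(B(x,\rho))}$.
\end{lemma}

\begin{proof}
Put $\Psi(r)=\int_{B(x,r)}|\nabla h|^2$. For $r'\le\rho$ compare $h$ on $B(x,r')$ with
the solution of $\dive(R\nabla h_0)=0$ that has the same boundary values. De Giorgi's
theorem provides a $\kappa$ such that
\[
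 \Psi(r)\le C\big((r/r')^{d-2+4\kappa}+\eps_0^2\big)\Psi(r')+C(r')^{d+2}\|g\|_\infty^2
 \qquad(r\le r').
\]
For small $\eps_0$, Campanato's iteration lemma \cite[Lem.~III.2.1]{Gia} gives the
first claim. The second follows by Morrey's lemma and Caccioppoli's inequality.
\end{proof}

The Dirichlet boundary is handled by a weighted positivity inequality. The weight is
a regularised fundamental solution of the complex operator on $\R^d$.

\begin{proposition}\label{prop:weight}
There is an $\eps_1>0$ with the following property. Let $\mu\in\cE(\Lambda)$ on $\R^d$
with $\|\Im\mu\|_\infty\le\eps_1$. Let $x_0\in\R^d$, $\rho>0$ and
$\varphi=\chi_{B(x_0,\rho)}/|B_\rho|$. Then there is a $G\in\W^{1,2}_\loc(\R^d)$ such
that $|G(x)|\le C(\rho+|x-x_0|)^{2-d}$ and, for all $U\in\W^{1,2}(\R^d)$,
\begin{align}
 \int|U|^2|\nabla G|^2&\le C\int|G|^2|\nabla U|^2+C\int\varphi|G||U|^2,\label{eq:mult}\\
 \Re\int\mu\nabla U\cdot\nabla(G\overline U)&\ge\frac12\int\varphi|U|^2.\label{eq:pos}
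\end{align}
\end{proposition}

\begin{proof}
By scaling we may take $x_0=0$ and $\rho=1$. Put $W(x)=(1+|x|)^{2-d}$ and
$\mathcal Ig(x)=\int|x-y|^{1-d}|g(y)|\d y$. Write $\mu=R+\ii sS$ with real $R$ and $S$,
where $s=\|\Im\mu\|_\infty$ and $\|S\|_\infty\le1$. Let
$\dot\W=\{v\in\L^{2^*}(\R^d):\nabla v\in\L^2\}$. For complex $z$ with $|z|<\eps_0$ put
$\nu_z=(R+zS)^T$, and let $G_z\in\dot\W$ solve $-\dive(\nu_z\nabla G_z)=\varphi$. The
map $z\mapsto G_z\in\dot\W$ is holomorphic by a Neumann series. We take
$\eps_1<\eps_0$ and $G=G_{\ii s}$.

\smallskip
\emph{Step 1. We show that $\mathcal I(\nabla G_z)\le CW$ uniformly in $z$.}
First we claim that
\begin{equation}\label{eq:tail}
 \int_{\{|y|>r\}}|\nabla G_z|^2\le C(1+r)^{2-d}\qquad(r\ge0).
\end{equation}
For $r\le2$ this is the energy estimate. For $r>2$ let
$k=\chi_{\{|y|>r\}}\overline{\nabla G_z}$, and let $h\in\dot\W$ satisfy
$\int\nu_z^T\nabla h\cdot\nabla v=\int k\cdot\nabla v$ for all $v\in\dot\W$. Then $h$
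solves the homogeneous equation in $B_r$. By Lemma~\ref{lem:DG},
\[
 \|k\|_{\L^2}^2=\int k\cdot\nabla G_z=\int\varphi h
 \le Cr^{1-d/2}\|h\|_{\L^{2^*}}\le Cr^{1-d/2}\|k\|_{\L^2},
\]
which is \eqref{eq:tail}. Now fix $x$ and put $\ell=(1+|x|)/4$. If $|x|\ge3$, then
$B(x,\ell)$ lies in $\{|y|>\ell\}$ and does not meet $B_1$. Otherwise
$1/4\le\ell\le1$. In both cases Lemma~\ref{lem:DG} and \eqref{eq:tail} give
\[
 \int_{B(x,r)}|\nabla G_z|\le Cr^{d-1}(r/\ell)^\kappa\ell^{2-d}\qquad(r\le\ell).
\]
Summing \eqref{eq:tail} over dyadic shells around the origin gives
$\int_{B(x,r)}|\nabla G_z|\le Cr$ for $r\ge\ell$. A sum over the radii $r=2^j\ell$,
$j\in\mathbb Z$, now yields $\mathcal I(\nabla G_z)(x)\le C\ell^{2-d}$.

\smallskip
\emph{Step 2. Comparison with the real operator.}
Fix $x$ and a measurable vector field $k$ with $|k|\le1$ and compact support in
$\R^d\setminus\{x\}$. The function
\[
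 z\mapsto\int|x-y|^{1-d}\,k(y)\cdot\nabla(G_z-G_0)(y)\d y
\]
is holomorphic, vanishes at $0$ and is bounded by $CW(x)$. Apply Schwarz's lemma and
take the supremum over $k$. Since $|v|\le C\mathcal I(\nabla v)$ for $v\in\dot\W$, we
obtain
\begin{equation}\label{eq:close}
 |G|\le CW,\qquad|G-G_0|+\mathcal I(\nabla(G-G_0))\le CsW .
\end{equation}
The function $G_0$ is real. The fundamental solution of a real elliptic operator is
bounded below by $c|x-y|^{2-d}$, see \cite[Thm.~1.1]{GW}. Hence $G_0\ge cW$. Put
$H=\mu^T\nabla G$. Then $\Im H=R^T\nabla\Im(G-G_0)+sS^T\nabla\Re G$, and $\varphi$ is
real. Therefore
\begin{equation}\label{eq:H}
 -\dive\Re H=\varphi,\qquad\dive\Im H=0,\qquad\mathcal I(\Im H)\le CsW .
\end{equation}

\smallskip
\emph{Step 3. The two inequalities.}
Let $U\in\C_c^\infty(\R^d)$. Testing the equation for $G$ with $|U|^2\overline G$ and
using Young's inequality gives \eqref{eq:mult}. This inequality extends to
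$\W^{1,2}(\R^d)$ and shows that multiplication by $G$ is bounded on that space. So it
suffices to prove \eqref{eq:pos} for $U\in\C_c^\infty(\R^d)$ as well. Write
$\overline U\nabla U=\frac12\nabla|U|^2+\ii J$ with $J$ real. Then
\[
 \Re\int\mu\nabla U\cdot\nabla(G\overline U)
 =\int\Re\big(G\langle\mu\nabla U,\nabla U\rangle\big)
 +\frac12\int\varphi|U|^2-\int J\cdot\Im H .
\]
By \eqref{eq:close} the first term is at least $(c-Cs)\int W|\nabla U|^2$. For the last
term write $J=\nabla h+J'$, where
\[
 h=\Delta^{-1}\dive J\in\dot\W,\qquad
 J'_j=\sum_k\partial_k\Delta^{-1}(\partial_kJ_j-\partial_jJ_k).
\]
Since $\partial_kJ_j-\partial_jJ_k=2\Im(\partial_k\overline U\,\partial_jU)$, we have
$|J'|\le C\mathcal I(|\nabla U|^2)$. By \eqref{eq:H} and Fubini's theorem,
\[
 \Big|\int J\cdot\Im H\Big|=\Big|\int J'\cdot\Im H\Big|
 \le C\int|\nabla U|^2\,\mathcal I(\Im H)\le Cs\int W|\nabla U|^2 .
\]
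Hence \eqref{eq:pos} holds if $\eps_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Choose $p=p_c\ge2d$ with $3\Lambda(p-1)^{-1/2}\le\eps_1$ and extend $\mu$ by the
identity. By Lemma~\ref{lem:alg}(c), Proposition~\ref{prop:weight} applies. Assume that
$\|u\|_{\L^2(B_1)}+\|f\|_{\L^p(B_1)}\le1$. By Lemma~\ref{lem:moser}, $u$ is bounded in
$\W^{1,2}(B_{15/16})$ and in $\L^p(B_{15/16})$.

Let $x_0\in B_{1/2}$ and $\rho\le1/16$, and let $G$ and $\varphi$ be as in
Proposition~\ref{prop:weight}. Take a real $\eta\in\C_c^\infty(B_{7/8})$ with $\eta=1$
on $B_{3/4}$ and put $U=\eta u$. By Lemma~\ref{lem:ideal} we may test with
$\eta G\overline U$. This gives
\[
 \int\mu\nabla U\cdot\nabla(G\overline U)
 =\int f\eta G\overline U-\int G\overline U\,\mu\nabla u\cdot\nabla\eta
 +\int u\,\mu\nabla\eta\cdot\nabla(G\overline U).
\]
Since $p>d$, the norm of $G$ in $\L^{(p/2)'}(B_1)$ is bounded independently of $x_0$
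and $\rho$. So the first term on the right is bounded. Outside $B_{5/8}$ we have
$|G|\le C$ and $\varphi=0$. Apply \eqref{eq:mult} to $\tilde\eta u$, where
$\tilde\eta\in\C_c^\infty(B_{15/16}\setminus\overline{B_{5/8}})$ equals $1$ on
$\supp\nabla\eta$. This gives $\int_{\supp\nabla\eta}|u|^2|\nabla G|^2\le C$. Hence
the other two terms are bounded too. By \eqref{eq:pos} the mean value of $|u|^2$ over
$B(x_0,\rho)$ is at most $C$. Let $\rho\to0$ and use Lebesgue's differentiation
theorem.
\end{proof}

\section{From weak reverse H\"older estimates to $\L^p$-estimates}\label{sec:global}

Adopt the hypotheses of Theorem~\ref{thm:main}. Put
$\Lambda=2M^{2d+4}c^\bullet/c_\bullet$ and let $p_c$ be as in Theorem~\ref{thm:bdd}.
Let $\eps$ be as in Theorem~\ref{thm:RH} for the interval
$I=[2\Lambda/(\Lambda-1),p_c]$. Both numbers depend only on $d$, $M$ and
$c^\bullet/c_\bullet$. We call $q\in[2,\infty]$ \emph{admissible} if
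$p_0(\mu)\ge p_c$, or if $q$ is finite and $\frac1q>\frac{d-2}{dp_0(\mu)}-\eps$. From
now on the other constants may depend on all the data.

\begin{proposition}\label{prop:local}
Let $q$ be admissible. Then there are $m\in\IN$, $c\in(0,1)$ and $C>0$ such that
\[
 r^{-d/q}\|u\|_{\L^q(\Omega(x,cr))}\le C\sum_{k=0}^mr^{2k-d/2}\|A_2^ku\|_{\L^2(\Omega(x,r))}
\]
for all $u\in\dom(A_2^m)$, $x\in\R^d$ and $r\in(0,1]$.
\end{proposition}

\begin{proof}
Let $p=\min(p_0(\mu),p_c)$. Then $p\in I$ by \eqref{eq:p0lower}, and $\fe_p\ge0$.
Choose $2=s_0<\dots<s_{m-1}=p$ with $s_{j+1}\le s_jd/(d-2)$ for $j\le m-2$, and put
$s_m=q$. Let $c_1=1/(16M^2)$. We claim that for $0\le j<m$ and $u\in\dom(A_2)$
\begin{equation}\label{eq:step}
 r^{-d/s_{j+1}}\|u\|_{\L^{s_{j+1}}(\Omega(x,c_1r))}
 \le Cr^{-d/2}\|u\|_{\L^2(\Omega(x,r))}+Cr^{2-d/s_j}\|A_2u\|_{\L^{s_j}(\Omega(x,r))}.
\end{equation}
The proposition then follows by induction on $j$, with $c=c_1^m$: use \eqref{eq:step}
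at the radius $c_1^jr$ and apply the induction hypothesis to $A_2u$.

For local solutions with coefficients in $\cE(\Lambda,p)$, the analogue of
\eqref{eq:step} on a ball and its concentric half is the scaled form of
Lemma~\ref{lem:moser} if $j\le m-2$. If $j=m-1$, it is the scaled form of
Theorem~\ref{thm:RH} or Theorem~\ref{thm:bdd}. It remains to reduce to this situation.
Put $f=A_2u$ and $\rho=r/(8M^2)$.

Suppose first that $B=B(x,\rho)$ does not meet $\overline N$. Extend $u$ and $f$ by
zero, and $\mu/c_\bullet$ by the identity. Then $u$ is a local solution in $B$ with
$O=\Omega\cap B$ and right-hand side $f/c_\bullet$, and \eqref{eq:step} follows.

Otherwise pick $y\in\overline N\cap B(x,\rho)$ and put $\Psi=\Phi_y^{-1}$. On the upper
half cube define
\[
 \tilde u=u\circ\Psi,\qquad\tilde f=|\det\Psi'|\,f\circ\Psi,\qquad
 \tilde\mu=|\det\Psi'|\,(\Psi')^{-1}(\mu\circ\Psi)(\Psi')^{-T}.
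\]
Let $P$ be the reflection in the hyperplane $\{x_d=0\}$. Extend $\tilde u$ and
$\tilde f$ evenly, and $\tilde\mu$ by $P(\tilde\mu\circ P)P$. The condition
$\fe_p\ge0$ is invariant under $\mu\mapsto aT\mu T^T$ for $a>0$ and real $T$. Hence
$M^{d+2}c_\bullet^{-1}\tilde\mu\in\cE(\Lambda,p)$.

Let $B=B(0,4M\rho)$ and $O=B\setminus\Phi_y(D\cap U_y)$. The smooth approximants of $u$
are transformed into Lipschitz functions that vanish near $B\setminus O$ and converge to
$\tilde u$ in $\W^{1,2}(B)$. So $\eta\tilde u\in\W^{1,2}_0(O)$ for all
$\eta\in\C_c^\infty(B)$. If $v\in\C_c^\infty(O)$, then $(v+v\circ P)\circ\Phi_y$ is
Lipschitz with compact support in $U_y\setminus D$. Its restriction to $\Omega$ thus
belongs to $\W^{1,2}_D(\Omega)$, and testing with it gives
$\int\tilde\mu\nabla\tilde u\cdot\nabla v=\int\tilde fv$. Hence, after normalising the
coefficients, $\tilde u$ is a local solution in $B$. Finally, $B(y,1/M)\subset U_y$,
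the map $\Phi_y$ sends $B(x,\rho)$ into $B(0,2M\rho)$, and $\Psi(B)\subset B(x,r)$. This
proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gauss}]
Let $q$ be admissible, $\theta\in(0,\pi/2-\omega)$ and $z\in\Sigma_\theta$. Suppose
first that $|z|\le1$ and put $r=|z|^{1/2}$. Partition $\R^d$ into a grid of cubes of
diameter $cr$, indexed by $j\in\mathbb Z^d$, and let $Q_j$ be their intersections with
$\Omega$. Proposition~\ref{prop:local} and \eqref{eq:gaffney} give $b',C>0$ such that
\begin{equation}\label{eq:offdiag}
 \|\chi_{Q_j}\e^{-zA_2}\chi_{Q_l}\|_{\L^2\to\L^q}\le Cr^{d/q-d/2}\,\e^{-b'|j-l|^2}.
\end{equation}
By H\"older's inequality,
\[
 \|\e^{-zA_2}f\|_{\L^q(Q_j)}\le C\sum_l\e^{-b'|j-l|^2}\|f\|_{\L^q(Q_l)} .
\]
Young's inequality on $\mathbb Z^d$ then shows that
$\|\e^{-zA_2}\|_{\L^q\to\L^q}\le C$. If $|z|\ge1$, we use Proposition~\ref{prop:local}
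with $r=1$ on finitely many balls and obtain $\|\e^{-zA_2}\|_{\L^2\to\L^q}\le C$. As
$\Omega$ is bounded, the semigroup is bounded on $\L^q(\Omega)$, uniformly in
$\Sigma_\theta$. Since $\mu^*$ has the same constants $c_\bullet$, $c^\bullet$,
$\omega$ and $p_0$ as $\mu$, duality gives the same on $\L^{q'}(\Omega)$.

This covers every $p\in(1,\infty)$ that satisfies \eqref{eq:new}. The range is open, so
strong continuity and analyticity on $\L^p(\Omega)$ follow from those on $\L^2(\Omega)$
by interpolation. If $p>2$, the generator is the part of $-A_2$, because
$\L^p(\Omega)$ is continuously embedded in $\L^2(\Omega)$. If $p<2$, then $\dom(A_2)$
is dense and invariant, hence a core. Theorem~\ref{thm:main} is proved.

If $p_0(\mu)\ge p_c$, then $q=\infty$ is admissible. Write
$\e^{-zA_2}=\e^{-zA_2/2}\e^{-zA_2/2}$. Use \eqref{eq:offdiag} for the left factor and
the dual of \eqref{eq:offdiag} for $\mu^*$ for the right factor. For $|z|\le1$ this
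gives
\[
 \|\chi_{Q_j}\e^{-zA_2}\chi_{Q_l}\|_{\L^1\to\L^\infty}
 \le Cr^{-d}\sum_k\e^{-b'(|j-k|^2+|k-l|^2)}\le Cr^{-d}\e^{-b'|j-l|^2/2}.
\]
Likewise $\|\e^{-zA_2}\|_{\L^1\to\L^\infty}\le C$ for $|z|\ge1$. The Dunford--Pettis
theorem and the boundedness of $\Omega$ yield the kernel estimate. Boundedness on
$\L^p(\Omega)$ for all $p\in[1,\infty]$ was shown above. Strong continuity and
analyticity on $\L^1(\Omega)$ hold because $\L^2(\Omega)$ is densely and continuously
embedded. The sufficient condition on $\Im\mu$ comes from \eqref{eq:p0lower}.
\end{proof}

\begin{rem}
If $D=\partial\Omega$, only the first case in the proof of
Proposition~\ref{prop:local} occurs, and it works for all $r>0$. So \eqref{eq:offdiag}
holds for all $z\in\Sigma_\theta$. For Dirichlet conditions the uniform $\L^p$-bounds
in the range \eqref{eq:new} are therefore valid on \emph{every} open set, bounded or
not, including $\R^d$. The same is true of the kernel estimate for
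$p_0(\mu)\ge p_c$, with $|z|^{-d/2}$ as prefactor.
\end{rem}

\section{Optimality of the range}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $m=d-2$ and $\gamma=d/q$, so that $0<\gamma\le m/s<m/2$. Define
\[
 a=\frac{(m-\gamma)^2}{s-1},\qquad b=\frac{2(m-\gamma)}{s-1},\qquad
 \delta=\frac{(m-\gamma)(m-s\gamma)}{m(s-1)} .
\]
Then $(s-1)b^2=4a$. Moreover, $\delta>0$ in case (a) and $\delta=0$ in case (b). The
polynomial
\[
 P(\sigma)=(m+\sigma)(b+\sigma)-a-m\delta
\]
vanishes at $-\gamma$. It is positive on $(-\gamma,\infty)$ because $2\gamma<m$. For
$x\ne0$ let
\[
 n=\frac x{|x|},\qquad v=\frac{(-x_2,x_1,0,\dots,0)}{|x|},\qquad t=|v|\in[0,1].
\]
These fields are orthogonal and $\dive v=0$. If $h$ is homogeneous of degree
$\sigma-1$, then $\dive(hn)=(m+\sigma)h/|x|$.

\smallskip
\emph{The coefficients.} We define
\begin{align*}
 \mu&=\delta\,\mathrm{Id}+(1-\delta)\,nn^T-\ii b\,nv^T+(a-\delta)\,vv^T&&\text{in case (a)},\\
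 \mu&=\mathrm{Id}-\ii b\,nv^T+(a-t^{-2})\,vv^T&&\text{in case (b)}.
\end{align*}
Note that $t^2>1/2$ on $\Omega$ in case (b). In a real orthonormal basis that begins
with $n$ and $v/t$, the matrix $\mu$ is the direct sum of
\[
 \begin{pmatrix}1&-\ii bt\\0&a_t\end{pmatrix},\qquad a_t=at^2+\delta(1-t^2),
\]
and a positive constant multiple of the identity. The Hermitian part of this block has
determinant $\frac{s-2}{s-1}at^2+\delta(1-t^2)$, which is bounded away from zero on
$\Omega$. So Assumption~\ref{ass:ell} holds. The contribution of the block to
$\fe_p(\alpha+\ii\beta)$ is
\[
 \big((p-1)\alpha_1^2+(p-1)bt\,\alpha_1\beta_2+a_t\beta_2^2\big)
 +\big(\beta_1^2-bt\,\beta_1\alpha_2+(p-1)a_t\alpha_2^2\big).
\]
For $p\ge2$ this form is nonnegative if and only if $(p-1)b^2t^2\le4a_t$. That holds
almost everywhere on $\Omega$ if and only if $p\le s$, as one sees by letting $t\to1$.
Hence $p_0(\mu)=s$.

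\smallskip
\emph{Homogeneous solutions.} For real $\sigma$ let
\[
 u_\sigma=|x|^{\sigma}\,\frac{x_1+\ii x_2}{|x|}\ \text{ in case (a)},\qquad
 u_\sigma=|x|^\sigma\sgn(x_1+\ii x_2)\ \text{ in case (b)}.
\]
In both cases $n\cdot\nabla u_\sigma=\sigma u_{\sigma-1}$ and
$v\cdot\nabla u_\sigma=\ii u_{\sigma-1}$. In case (a) one has
$\Delta u_\sigma=(\sigma(m+\sigma)-m-1)u_{\sigma-2}$ and
\[
 \mu\nabla u_\sigma=\delta\nabla u_\sigma
 +\big(((1-\delta)\sigma+b)\,n+\ii(a-\delta)\,v\big)u_{\sigma-1}.
\]
In case (b) one has $\nabla u_\sigma=(\sigma n+\ii t^{-2}v)u_{\sigma-1}$ and
\begin{equation}\label{eq:flux}
 \mu\nabla u_\sigma=\big((\sigma+b)\,n+\ii a\,v\big)u_{\sigma-1}.
\end{equation}
Taking the divergence gives, in both cases,
\[
 \dive(\mu\nabla u_\sigma)=P(\sigma)\,u_{\sigma-2}\qquad\text{in }\Omega\setminus\{0\}.
\]

\smallskip
\emph{The resolvent.} Let $\lambda>0$ and choose an integer $K\ge\gamma/2$. Put $c_0=1$
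and $c_k=\lambda c_{k-1}/P(2k-\gamma)>0$. Let $\eta\in\C_c^\infty(B_1)$ be radial and
equal to $1$ near the origin, and set
\[
 U=\eta\sum_{k=0}^Kc_ku_{2k-\gamma}.
\]
Then $U\in\W^{1,2}(\Omega)$ since $2\gamma<m$, and $U\notin\L^q(\Omega)$ since
$\gamma q=d$. The function $f=\lambda U-\dive(\mu\nabla U)$, computed away from the
origin, equals $\lambda c_Ku_{2K-\gamma}$ near the origin. So $f\in\L^\infty(\Omega)$.
It remains to check that $U\in\dom(A_2)$ and $(\lambda+A_2)U=f$.

In case (b) the set $\Omega$ is the union of the congruent convex sets
\[
 \{x\in B_1:(x_3^2+\dots+x_d^2)^{1/2}<x_1\cos\vartheta+x_2\sin\vartheta\},
 \qquad\vartheta\in\R .
\]
It therefore has the cone property, and $\W^{1,2}(\Omega)\subset\L^{2^*}(\Omega)$ by
\cite[Thm.~4.12]{AF}. In both cases this embedding and a cut-off show that functions
vanishing near the origin are dense in $\W^{1,2}(\Omega)$. In case (b) it follows that
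$\W^{1,2}_\emptyset(\Omega)=\W^{1,2}(\Omega)$, since $\Omega$ is Lipschitz away from
the origin. So $U\in\W^{1,2}_D(\Omega)$ in both cases.

For test functions that vanish near the origin we integrate by parts. There is no
boundary term on the unit sphere, because of $\eta$. In case (b) there is none on the
lateral boundary either: by \eqref{eq:flux} and $\mu n=n$, the field $\mu\nabla U$ is a
combination of $n$ and $v$, which are tangential there. Hence $(\lambda+A_2)U=f$.

Finally, a consistent $C_0$-semigroup on $\L^q(\Omega)$ would make
$(\lambda+A_2)^{-1}$ map $\L^q(\Omega)$ into itself for large $\lambda$. So there is no
such semigroup.
\end{proof}

\begin{rem}
In case (b) the solution $u_{-\gamma}$ satisfies $\fe_s(u_{-\gamma})=0$ everywhere. Its
phase is the polar angle in the $(x_1,x_2)$-plane, which is not single-valued on
$\Omega$. This is exactly the behaviour that Step~4 in the proof of
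Proposition~\ref{prop:rigid} excludes on a ball.
\end{rem}

\end{document}
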